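\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}

\title{Halo orbits in the spatial restricted 3-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Restricted 3-body problem, Lyapunov orbit, halo orbit, global bifurcation}

\begin{abstract}
Halo orbits branch off the planar Lyapunov orbits at a finite distance from the Lagrange points, where the local theory no longer applies. We prove that this bifurcation takes place at the first Lagrange point for every mass ratio. It also takes place in Hill's lunar problem, and at the second Lagrange point for all small mass ratios. The proof is global and uses neither series expansions nor a computer.
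\end{abstract}

\maketitle

\section{Introduction}

We study the circular restricted 3-body problem in space, in coordinates rotating with the primaries. The earth has mass $m=1-\mu$ and sits at $0$, and the moon has mass $\mu$ and sits at $1$. Every $\mu\in(0,1)$ is allowed. The satellite has position $(q,z)\in\C\times\R$ with $q=x+iy$, and $r,d$ are its distances to the earth and the moon. The Hamiltonian is
\[
H=\tfrac12\big(|p|^2+p_z^2\big)-\langle p,i(q-\mu)\rangle-\frac mr-\frac\mu d\,,
\]
and the equations of motion are
\begin{equation}\label{eq:motion}
\ddot q+2i\dot q=(1-\rho)q+g,\qquad \ddot z+\rho z=0,\qquad
\rho=\frac m{r^3}+\frac\mu{d^3},\quad g=\mu\Big(\frac1{d^3}-1\Big).
\end{equation}
They are invariant under $z\mapsto-z$ and under the reflection $(t,y)\mapsto(-t,-y)$. The substitution $(q,\mu)\mapsto(1-q,1-\mu)$ exchanges the primaries. The plane $z=0$ is invariant, and the first Lagrange point $L_1$ is the equilibrium on the segment $(0,1)$.

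For $(\xi,v,\tau)\in(0,1)\times\R\times(0,\infty)$ consider the planar solution with $q(0)=\xi$ and $\dot q(0)=iv$. Let $\cX$ be the open set of triples for which this solution has no collision on $[0,\tau]$, and for which the continuous arguments of $q$ and $1-q$, starting from $0$, lie in $(-\frac\pi2,\frac\pi2)$ at time $\tau$.

\begin{definition}
A \emph{half-orbit} is a point of $\cX$ with $y(\tau)=\dot x(\tau)=0$. We write $\cS$ for the closure in $\cX$ of the set of non-constant half-orbits.
\end{definition}

By reflection a half-orbit extends to a solution of period $2\tau$. It crosses the segment $(0,1)$ perpendicularly at $t=0$ and $t=\tau$, and it winds around neither primary. If $\omega$ is the frequency of the small planar oscillations at $L_1$, then the small Lyapunov orbits form a curve in $\cS$ through $P_1=(L_1,0,\pi/\omega)$. The \emph{Lyapunov family} is the connected component of $P_1$ in $\cS$.

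\begin{definition}
A spatial solution has \emph{halo type}, with half-period $\tau$, if $y=\dot x=\dot z=0$ at $t=0$ and at $t=\tau$, and if $z$ has exactly one zero in $[0,\tau]$.
\end{definition}

Such a solution has minimal period $2\tau$. The \emph{halo orbits} are the solutions of this type which branch off a simply traversed orbit of the Lyapunov family. Our main result says that they always exist.

\begin{theorem}\label{thm:main}
For every $\mu\in(0,1)$ there are
\begin{enumerate}
\item a path in the Lyapunov family of $L_1$ from $P_1$ to a non-constant half-orbit $P_*$, and
\item a real-analytic family of periodic solutions $\gamma_\epsilon$, $0\le\epsilon<1$, with analytically varying half-periods, such that $\gamma_0$ is the planar orbit $P_*$ and $\gamma_\epsilon$ has halo type for $\epsilon>0$.
\end{enumerate}
Every non-constant orbit on the path, in particular $P_*$, has minimal period $2\tau$.
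\end{theorem}

Since $P_*$ is traversed only once, $\gamma_\epsilon$ differs for small $\epsilon>0$ from its mirror image under $z\mapsto-z$. This gives the northern and the southern halo family. The same method proves the following.

\begin{theorem}\label{thm:hill}
The conclusion of Theorem \ref{thm:main} holds at the two equilibria of Hill's lunar problem. It holds at the Lagrange point $L_2$ behind the moon for all sufficiently small $\mu>0$.
\end{theorem}

The bifurcation is detected by the equation for $z$, which is linear once the orbit is given.

\begin{definition}
For a solution defined on $[0,\tau]$ let $\lambda$ be the second eigenvalue of $-\frac{d^2}{dt^2}-\rho(t)$ on $[0,\tau]$ with Neumann boundary conditions. Let $\cK$ be the connected component of $P_1$ in $\cS\cap\{\lambda\ge0\}$.
\end{definition}

We shall see that $\lambda(P_1)>0$, so the task is to show that $\lambda$ reaches zero. The main technical result is an a priori estimate, valid at all energies and with no assumption on the shape of the orbits.

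\begin{proposition}\label{prop:compact}
For every $\mu\in(0,1)$ the set $\cS\cap\{\lambda\ge0\}$ is compact, and each non-constant orbit in it has minimal period $2\tau$.
\end{proposition}

Theorem \ref{thm:main} follows from this and from the next statement, which is proved by a degree argument.

\begin{proposition}\label{prop:bif}
If $\cK$ is compact, then there are a path in $\cK$ from $P_1$ to a non-constant half-orbit $P_*$ with $\lambda(P_*)=0$, and a family $\gamma_\epsilon$ as in Theorem \ref{thm:main}.
\end{proposition}

\begin{remark}
We do not prove that $P_*$ is unique, and we do not locate it. The bound on $\mu$ in Theorem \ref{thm:hill} is not explicit. Our estimates do not reach $L_2$ for general $\mu$, or $L_3$.
\end{remark}

\section{History, known results and open questions}

Conley \cite{Co} described the flow through the neck which opens at $L_1$, and showed that it is organized by the Lyapunov orbit. Albers, Fish, Frauenfelder, Hofer and van Koert \cite{AFFHK} brought holomorphic curves to bear on the planar problem. They found global surfaces of section near the light primary below the energy $H(L_1)$, and predicted that just above it the Lyapunov orbit is a binding orbit of a finite energy foliation. Liu and Salom\~ao have constructed such foliations for nearly equal masses and for Hill's problem \cite{LS1,LS2}, and have recently treated small mass ratios \cite{LS3}. Moreno and van Koert \cite{MvK} found global hypersurfaces of section for the spatial problem. In these works the Lyapunov orbit enters, if at all, as a small oscillation about the equilibrium. Our starting point was to ask what can be proved about it, for all masses, once it is no longer small.

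Halo orbits are the first new objects to appear. They were computed by Farquhar and Kamel \cite{FK}, Breakwell and Brown \cite{BB} and Howell \cite{Ho}, and the vertically critical planar orbits were located by H\'enon \cite{He}. See \cite{Do,AJ} for the numerically known network of bifurcations. The planar and the vertical frequency at $L_1$ differ for every $\mu$, so the bifurcation never occurs at small amplitude. The expansions of Richardson \cite{Ri} and the resonant normal forms of Ceccaroni, Celletti and Pucacco \cite{CCP} give good approximations, but they are truncated series.

The closest earlier result is due to Walawska and Wilczak \cite{WW}. Using validated numerics they proved the existence of halo branches at all three collinear points, for a wide compact range of mass ratios which contains the Sun--Jupiter and Earth--Moon values. Within that range their information is much more precise than ours. Theorem \ref{thm:main} settles the existence problem at $L_1$ for all mass ratios, including arbitrarily small ones and the Sun--Earth value. As far as we know it is also the first proof, for any mass ratio, which does not depend on a computer.

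Several of our tools are classical. The degree argument follows Rabinowitz \cite{Ra}. The convexity of the Newtonian potential in the squared distances is familiar from the theory of central configurations, see \cite{AC}. The surgery on closed curves in Section \ref{sec:period} is in the spirit of Taimanov's work on magnetic geodesics \cite{Ta}. The main new ingredient is the inequality of Section \ref{sec:vertical}, which involves the perimeter of the triangle formed by the three bodies.

\begin{question}
Does Proposition \ref{prop:compact} hold at $L_2$ and $L_3$ for all mass ratios? Is $\cK$ a single arc of orbits which are hyperbolic in the plane?
\end{question}

\section{Vertical oscillations before a collision}\label{sec:vertical}

Sections \ref{sec:vertical}--\ref{sec:compact} concern planar solutions. These satisfy $\ddot q+2i\dot q=\nabla\Omega$ and preserve the Jacobi constant $C$, where
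\[
\Omega=m\Big(\frac{r^2}2+\frac1r\Big)+\mu\Big(\frac{d^2}2+\frac1d\Big),\qquad C=2\Omega-|\dot q|^2 .
\]
In polar coordinates $q=re^{i\theta}$, equation \eqref{eq:motion} gives
\begin{equation}\label{eq:radial}
\ddot r+\rho r=S,\qquad S:=r(1+\dot\theta)^2+g\cos\theta .
\end{equation}
We have $S\ge-1$, because $g\ge-\mu$ and because $\cos\theta>0$ wherever $g>0$. If $S$ were non-negative, we could compare $r$ directly with the solutions of the vertical equation. It can be negative where $x>0$ and $d>1$, and we compensate for this with the function
\[
\beta=\frac\mu2\Big(1-\frac1{s^2}\Big),\qquad s=\frac{1+r+d}2 .
\]
It is smooth away from the primaries and vanishes to second order on $(0,1)$. We regard it as a function of $(r,\theta)$ and put
\[
A=g\cos\theta+2\beta+r\beta_r,\qquad B=\beta(\rho-\beta_r)-\frac{\beta_\theta^2}{4r}\,.
\]

\begin{lemma}\label{lem:AB}
Away from the primaries, $0\le\beta_r\le1$, $A\ge0$, $B\ge0$ and $4AB\ge\frac65\beta_\theta^2$.
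\end{lemma}

\begin{proof}
Put $a=s-1$, $b=s-r$ and $e=s-d$. These numbers are non-negative, and
\[
b+e=1,\qquad r=a+e,\qquad d=a+b .
\]
Let $k$ and $n=1-k$ be the squared cosine and sine of half the angle at $q$ of the triangle $0,1,q$. The half-angle formulas and the laws of cosines and sines give
\[
k=\frac{sa}{rd},\qquad n=\frac{be}{rd},\qquad \cos\theta=1-\frac{2ab}r,\qquad s_r=k,\qquad s_\theta^2=r^2kn .
\]
Hence
\[
\beta=\frac{\mu krd(s+1)}{2s^3},\qquad \beta_r=\frac{\mu k}{s^3},\qquad \beta_\theta^2=\frac{\mu^2r^2kn}{s^6}\,.
\]
This proves the bounds on $\beta_r$. It also shows that $A=\mu A_0$ and $B=\frac{\mu kr}{2s^6}(mN_1+\mu N_2)$, where
\begin{gather*}
A_0=\Big(\frac1{d^3}-1\Big)\cos\theta+1-\frac1{s^2}+\frac a{ds^2}\,,\\
N_1=d(s+1)\frac{s^3}{r^3}\,,\qquad N_2=d(s+1)\Big(\frac{s^3}{d^3}-k\Big)-\frac n2\,.
\end{gather*}
With $d_*=\min\{d,1\}$ we claim that
\begin{equation}\label{eq:claims}
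A_0\ge\frac25\,\frac{rb}{d\,d_*s^2}\,,\qquad N_1,\,N_2\ge\frac32\,\frac{e\,d_*s^2}{r}\,.
\end{equation}
The lemma follows from this, since then $4AB\ge\frac65\mu^2kr\,be/(ds^6)=\frac65\beta_\theta^2$.

Suppose that $d\ge1$. Then $a-e=d-1\ge0$, so $2a\ge r$. Using $s\ge d$, $s\ge1$ and $b\le1$ we get
\[
A_0=\frac{s^2-bd^2}{d^3s^2}+\frac{2ab}r\Big(1-\frac1{d^3}\Big)
\ge\frac e{ds^2}+\frac{b(a-e)}d\ge\frac{ab}{ds^2}\ge\frac{rb}{2ds^2}\,.
\]
Suppose that $d\le1$. Then $1-d=r-2a$ and $\cos\theta\ge(r-2a)/r\ge0$. Using $b\le d$ we get
\[
A_0\ge\frac{(r-2a)^2}{rd^3}+\frac a{ds^2}\ge\frac b{d^2s^2}\Big(r-3a+\frac{4a^2}r\Big)\ge\frac7{16}\,\frac{rb}{d^2s^2}\,.
\]
This proves the first claim.

For $N_1$ we use $s\ge r$, $e\le1$ and $d/d_*\ge\max\{1,r-1\}$. They give
\[
\frac{rN_1}{d_*s^2}=\frac d{d_*}\,\frac{s(s+1)}{r^2}\ge\max\{1,r-1\}\,\frac{r+1}r\ge\frac32\ge\frac32\,e .
\]
For $N_2$ note that $s^3/d^3-k\ge3e/d+n$. Since $r+d\ge1$ and $b\le d$, we also have $n\le be/d+be/r\le e+be/r$. Therefore
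\[
N_2\ge\Big(s+\frac12\Big)\Big(3e+\frac{be}r\Big)=\Big(s+\frac12\Big)\frac{e(2r+s)}r\,.
\]
Finally $r\ge s-1$, and $(s+\frac12)(3s-2)\ge\frac32s^2$ for $s\ge1$.
\end{proof}

For a solution starting with $q(0)\in(0,1)$ and $\dot q(0)\in i\R$, define $\varphi$ by
\[
\ddot\varphi+\rho\varphi=0,\qquad\varphi(0)=1,\quad\dot\varphi(0)=0 .
\]
Until $\varphi$ vanishes we put $R=-\dot\varphi/\varphi$ and $u=\dot r+Rr$. By \eqref{eq:radial},
\begin{equation}\label{eq:riccati}
\dot R=R^2+\rho,\qquad \dot u=S+Ru .
\end{equation}

\begin{proposition}\label{prop:collision}
Suppose that such a solution is defined on $[0,T)$, where $T<\infty$, and that $\varphi>0$ on $[0,T)$. Then $u>0$ on $(0,T)$, and there is no collision at time $T$.
\end{proposition}

\begin{proof}
On $(0,T)$ the function $R$ is positive and increasing. Put $G=u-\beta/R$. Using \eqref{eq:riccati} and $\dot r=G+\beta/R-Rr$ we compute
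\[
\dot G=\Big(R-\frac{\beta_r}R\Big)G+\Big[r(1+\dot\theta)^2-\frac{\beta_\theta}R(1+\dot\theta)\Big]+A+\frac{\beta(\rho-\beta_r)}{R^2}+\frac{\beta_\theta}R\,.
\]
The bracket is at least $-\beta_\theta^2/(4rR^2)$. By Lemma \ref{lem:AB},
\begin{equation}\label{eq:G}
\dot G-\Big(R-\frac{\beta_r}R\Big)G\ \ge\ A+\frac B{R^2}+\frac{\beta_\theta}R\ \ge\ \frac A6\,.
\end{equation}
As $t\to0$ we have $R\sim\rho(0)t$, while $\beta$ and $\beta_r$ are $O(t^2)$. So $G\to0$, and the coefficient of $G$ in \eqref{eq:G} stays bounded. Moreover $A=g>0$ at $t=0$. It follows that $u\ge G>0$ on $(0,T)$.

On $[T/2,T)$ the coefficient is at least $-1/R(T/2)$, so there $u\ge u_0$ for some constant $u_0>0$. The Wronskian $D=\varphi u=\dot r\varphi-r\dot\varphi$ satisfies $\dot D=\varphi S\ge-\varphi$, and $\varphi$ decreases. Fix $t_1\ge T/2$ with $T-t_1<u_0$. Then
\[
D(t)\ge\varphi(t_1)\big(u_0-(T-t_1)\big)>0\qquad\text{for }t_1\le t<T .
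\]
If $r\to0$ as $t\to T$, then the Jacobi integral gives $|\dot r|=O(r^{-1/2})$. Hence $r=O((T-t)^{2/3})$, and $r^{-2}$ is not integrable. Since $\frac d{dt}(\varphi/r)=-D/r^2$, the function $\varphi$ becomes negative before time $T$, a contradiction. A collision with the moon is excluded by exchanging the primaries.
\end{proof}

\section{Minimality of the period}\label{sec:period}

Given a half-orbit, call a closed interval $I\subset[0,\tau]$ \emph{nodal} if some non-zero solution of $\ddot f+\rho f=0$ satisfies the following at each end of $I$: either $f=0$, or the end is $0$ or $\tau$ and $\dot f=0$.

\begin{lemma}\label{lem:nodal}
A half-orbit with $\lambda\ge0$ does not have two disjoint nodal intervals.
\end{lemma}

\begin{proof}
Extend the two solutions by zero. They span a plane on which $\int(\dot f^2-\rho f^2)$ vanishes. This plane contains some $f\ne0$ orthogonal to the first Neumann eigenfunction. If $\lambda\ge0$, then $f$ is itself an eigenfunction. But $f$ vanishes between the two intervals.
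\end{proof}

If a non-constant half-orbit has minimal period $2\tau/j$, then $(\xi,v,\tau/j)$ is also a half-orbit. Indeed, by the reflection symmetry it ends perpendicularly on the axis, and its winding numbers are those of the original orbit divided by $j$.

\begin{proposition}\label{prop:zero}
For every non-constant half-orbit, $\varphi$ has a zero in $(0,\tau)$.
\end{proposition}

\begin{proof}
Suppose that $\varphi>0$ on $[0,\tau)$. We may assume that $2\tau$ is the minimal period.

\emph{Step 1: $-\xi\le v\le1-\xi$.} On $[0,\tau)$ put $\ell=\dot q+iq+Rq$. Then
\[
\dot\ell=(R-i)\ell+g,\qquad \ell(0)=i(v+\xi),\qquad \langle\ell,q\rangle=ru .
\]
Suppose that $v+\xi<0$. By Proposition \ref{prop:collision}, $\ell$ does not vanish, and its continuous argument $\chi$ with $\chi(0)=-\frac\pi2$ satisfies $|\chi-\theta|<\frac\pi2$ for $t>0$. Whenever $\ell$ is real we have $\dot\chi=-1$. Hence $\chi<0$ throughout.

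The angle $\theta$ starts out negative and returns to $0$ for the first time at some $t_1\le\tau$, where $\dot y\ge0$ and $x>0$. Just before $t_1$ we have $\chi\in(-\pi,0)$, so $\operatorname{Im}\ell<0$. But $\operatorname{Im}\ell=\dot y+x+Ry$ tends to $\dot y(t_1)+x(t_1)>0$ if $\varphi(t_1)>0$, and to $x(t_1)>0$ if $\varphi(t_1)=0$. This contradiction proves $v\ge-\xi$. Exchanging the primaries gives $v\le1-\xi$.

\emph{Step 2: the orbit lies in the closed disk $\Delta$ with diameter $[0,1]$.} The function $Q=e^{it}q$ satisfies $\ddot Q+\rho Q=ge^{it}$. Hence
\[
\varphi^2\frac d{dt}\Big(\frac Q\varphi\Big)=i(v+\xi)+\int_0^tg(t')\varphi(t')e^{it'}\,dt' .
\]
As long as $r,d\le1$ we have $g\ge0$ and $\rho\ge1$, and then $\varphi>0$ forces $t<\frac\pi2$. So $Q$ stays in the closed first quadrant. Exchanging the primaries, so does $e^{it}(1-q)$. Thus $\langle q,1-q\rangle\ge0$, which means $q\in\Delta$. On $\Delta\setminus\{0,1\}$ we have $r,d<1$, so the argument continues up to $t=\tau$.

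\emph{Step 3: the winding number $w$ of the closed curve $q$ is $\le0$ about every point not on the curve.} For $\eta:[-\tau,\tau]\to\C$ put
\[
\cH(\eta)=\int_{-\tau}^\tau\big(|\dot\eta+i\eta|^2-\rho|\eta|^2\big)\,dt .
\]
The even function $\varphi$ is a positive solution of the vertical equation on $(-\tau,\tau)$. Applying this to the two components of $e^{it}\eta$ we obtain
\begin{equation}\label{eq:H}
\cH(\eta)\ge0\qquad\text{whenever }\eta(\pm\tau)=0 .
\end{equation}
The orbit is a critical point of the action $\mathcal A(q)=\int_{-\tau}^\tau(\frac12|\dot q|^2+\langle\dot q,iq\rangle+\Omega)\,dt$. Since $1/r$ is a convex function of $r^2$,
\[
\frac1{|q+\eta|}\ge\frac1r-\frac{2\langle q,\eta\rangle+|\eta|^2}{2r^3}\,,
\]
and similarly for $1/d$. Therefore $\mathcal A(q+\eta)\ge\mathcal A(q)+\frac12\cH(\eta)\ge\mathcal A(q)$ whenever $\eta(\pm\tau)=0$. So $q$ minimizes the action among all loops of period $2\tau$ based at $q(\tau)$.

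The curve $q$ is analytic and does not run twice through any arc. In the same direction this is excluded by the minimality of the period. In opposite directions it is excluded because the Coriolis force would give the arc two different curvatures. So the image of $q$ is a finite connected graph, and $w$ jumps by one across each edge.

Reverse the edges adjacent to a region where $w>0$. The resulting oriented graph is the boundary of the chain $-|w|$, so it has an Euler circuit starting at $q(\tau)$. Run through this circuit with the original speeds. This leaves the period, the kinetic term and the potential term unchanged. It replaces $\int\langle\dot q,iq\rangle\,dt=2\iint w$ by $-2\iint|w|$. Minimality now gives $w\le0$.

\emph{Step 4: the contradiction.} After exchanging the primaries if necessary, $\dot y(\tau)\ge0$. On periodic functions $\cH(\eta)=-\int\langle\cL\eta,\eta\rangle$, where $\cL\eta=\ddot\eta+2i\dot\eta+(\rho-1)\eta$. From $\cL q=g$ we get
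\[
\cL(iq)=ig,\qquad \cL\dot q=\frac{3m\dot r}{r^4}\,q+\frac{3\mu\dot d}{d^4}\,(q-1).
\]
Put $\nu=\dot y(\tau)/x(\tau)\ge0$. Then $\eta=\dot q-\nu iq$ vanishes at $\pm\tau$, and \eqref{eq:H} becomes
\begin{equation}\label{eq:final}
0\le-3\int\Big(\frac{m\dot r^2}{r^3}+\frac{\mu\dot d^2}{d^3}\Big)dt+2\nu\int g\,\dot y\,dt-\nu^2\int g\,x\,dt .
\end{equation}
The first term is negative, since $q$ is not constant. The third is $\le0$, since $gx\ge0$ on $\Delta$. By Green's formula the integral in the second equals $\iint w\,\partial_xg$. This is $\le0$, because $w\le0$ is supported in $\Delta$, where $\partial_xg=3\mu(1-x)/d^5\ge0$. So \eqref{eq:final} is false.
\end{proof}

\begin{proof}[Proof of the second assertion of Proposition \ref{prop:compact}]
Suppose that the minimal period is $2\tau/j$ with $j\ge2$. Apply Proposition \ref{prop:zero} to the shorter half-orbits starting at $t=0$ and, after reflection, at $t=\tau$. We obtain nodal intervals contained in $[0,\tau/2)$ and in $(\tau/2,\tau]$. This contradicts Lemma \ref{lem:nodal}.
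\end{proof}

\section{Compactness}\label{sec:compact}

Let $(\xi_n,v_n,\tau_n)$ be a sequence of non-constant half-orbits with $\lambda\ge0$, and let $C_n$ be their Jacobi constants. We show that a subsequence converges in $\cX$, which proves the first assertion of Proposition \ref{prop:compact}. We pass to subsequences freely. By reflection the two ends of a half-orbit play the same role.

A \emph{close passage} is a sequence of times $t_n\in[0,\tau_n]$ at which the distance to one of the primaries has a critical point, with value $\delta_n\to0$, such that $C_n\delta_n$ converges to a number $\le0$.

\begin{lemma}\label{lem:passage}
For large $n$, a close passage $t_n$ lies in a nodal interval whose length tends to zero. There are no two close passages with $t_n\ne t_n'$.
\end{lemma}

\begin{proof}
Let the primary be the earth. Rescale lengths by $\delta_n$ and time by $\delta_n^{3/2}$ around $t_n$. The solutions converge to a Kepler orbit at an apsis, with distance $1$ and squared speed $2m-\lim C_n\delta_n\ge2m$. This is a parabola or a hyperbola, so the distance has a single critical point, which is a non-degenerate minimum. The coordinate along the axis of the conic solves the limiting vertical equation $\ddot f+mf/r^3=0$. It is even and has a simple zero on each side of the pericenter.

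Thus for large $n$ the solution of the vertical equation with $f(t_n)=1$ and $\dot f(t_n)=0$ vanishes at both ends of a short interval around $t_n$. On this interval $r$ is small, $\dot r<0$ before $t_n$, and $\dot r>0$ after $t_n$. The times $0$ and $\tau_n$ are critical for $r$, so they can lie in the interval only by being equal to $t_n$. Hence its intersection with $[0,\tau_n]$ is nodal. The sign of $\dot r$ also shows that two different close passages give disjoint intervals, which Lemma \ref{lem:nodal} forbids.
\end{proof}

\begin{proof}[Proof of the first assertion of Proposition \ref{prop:compact}]
\emph{Step 1: $C_n$ is bounded below.} Suppose that $C_n\to-\infty$. At each end let $\delta_n$ be the distance to the nearer primary. If $C_n\delta_n$ is bounded at both ends, then both ends are close passages, which is impossible. So we may assume that $|C_n|\delta_n\to\infty$ at $t=0$.

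Let $V=e^{it}(\dot q+i(q-\mu))$ be the inertial velocity, and let $M=|V(0)|$. Then $M\ge|C_n|^{1/2}-1$, so $M\to\infty$ and $\delta_nM^2\to\infty$. The inertial positions relative to the primaries are $e^{it}q$ and $e^{it}(q-1)$. They are orthogonal to $V(0)$ at $t=0$, and their derivatives differ from $V$ by at most $1$. As long as $|V-V(0)|+1\le M/2$ we therefore have
\[
r,\,d\ge\tfrac12\sqrt{\delta_n^2+M^2t^2},\qquad
|V(t)-V(0)|\le\int_0^\infty\frac{4\,dt}{\delta_n^2+M^2t^2}=\frac{2\pi}{\delta_nM}=o(M).
\]
For large $n$ these estimates persist for all $t\ge0$. Then the orbit is unbounded, although it is periodic.

\emph{Step 2: $C_n$ is bounded above.} Suppose that $C_n\to+\infty$. Since $2\Omega\ge C_n$, the orbit stays within $O(1/C_n)$ of one primary, say the earth. Introduce the Levi-Civita variables
\[
q=\frac{2m}{C_n}\,\zeta^2,\qquad dt=2C_n^{-1/2}\,r\,d\sigma .
\]
The regularized equations converge to $\zeta''=-\zeta$, with $|\zeta|^2+|\zeta'|^2=1$. Choosing $\zeta(0)>0$, the solutions converge on bounded intervals to
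\[
\zeta=a_1\cos\sigma+ia_2\sin\sigma,\qquad a_1\ge0,\quad a_1^2+a_2^2=1 .
\]
Let $\sigma_n$ correspond to $\tau_n$. As the orbit does not wind around the earth, $\zeta(\sigma_n)$ is positive and $\zeta'(\sigma_n)$ is imaginary. The $\sigma_n$ cannot tend to $0$, since the mean value theorem would then give $a_1=a_2=0$. Any finite limit $\sigma$ satisfies $\sin\sigma=0$ and $a_1\cos\sigma\ge0$. So $\liminf\sigma_n\ge\pi$, and $\liminf\sigma_n\ge2\pi$ if $a_1>0$.

If $a_1=0$, there are close passages at $\sigma=0$ and near $\sigma=\pi$. If $a_2=0$, there are close passages near $\frac\pi2$ and $\frac{3\pi}2$. Both cases contradict Lemma \ref{lem:passage}. If $a_1a_2\ne0$, the limit is a Kepler ellipse, and $\varphi$ converges to $a_1^{-2}\operatorname{Re}\zeta^2$. This function has three simple zeros in $(0,\frac{3\pi}2)$. So $\varphi$ has three zeros in $(0,\tau_n)$, which contradicts Lemma \ref{lem:nodal}.

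\emph{Step 3: the periods and the orbits are bounded.} Since $C_n$ is bounded, $|\dot q|\le|q|+\mathrm{const}$ wherever $|q|\ge2$. So there is $t_0>0$, independent of $n$, such that $|q|\le3$ and $\rho\ge\frac1{64}$ for $0\le t\le t_0$. The function $\varphi$ is concave while it is positive, and $\dot\varphi(t_0)\le-t_0\varphi(t_0)/64$ unless it has already vanished. Hence it vanishes by the time $T_0=t_0+64/t_0$. The same holds from the other end, so $\tau_n\le2T_0$ by Lemma \ref{lem:nodal}. Gronwall's inequality now bounds $|q|$.

\emph{Step 4: the orbits stay away from the primaries.} Otherwise the minimum of the distance gives a close passage $t_n$. We may assume that $t_n\ge\tau_n/2$ and $t_n\to T_*$. By Lemma \ref{lem:passage}, the time $t=0$ is not a close passage. So $(\xi_n,v_n)$ converges in $(0,1)\times\R$.

By continuous dependence, the solution with the limiting initial values cannot extend to $[0,T_*]$. It therefore ends in a collision at a time $T\le T_*$. By Proposition \ref{prop:collision}, its function $\varphi$ has a zero $t_1<T$, which is simple. For large $n$ this gives a nodal interval $[0,t_1+o(1)]$. It is disjoint from the nodal interval around $t_n$, contradicting Lemma \ref{lem:nodal}.

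The orbits thus lie in a compact set without collisions. A non-constant periodic orbit of a vector field with Lipschitz constant $L$ has period at least $2\pi/L$, see \cite{Y}. So $\tau_n$ is bounded away from zero, and a subsequence converges in $\cX$.
\end{proof}

\section{The bifurcation}\label{sec:bif}

Let $c$ be the value of $\rho$ at $L_1$. Then $c>1$, and the planar equations linearized at $L_1$ are
\[
\ddot x-2\dot y=(1+2c)x,\qquad \ddot y+2\dot x=(1-c)y .
\]
The polynomial $(X+1+2c)(X+1-c)-4X$ has roots $\omega^2>0$ and $-\kappa^2<0$. Its value is $1-c<0$ at $X=c$, and $18c^2-7c+1>0$ at $X=4c$. Hence
\begin{equation}\label{eq:freq}
c<\omega^2<4c .
\end{equation}
The solutions with $y(0)=\dot x(0)=0$ are
\[
x=\alpha_1\cos\omega t+\alpha_2\cosh\kappa t,\qquad y=-k_1\alpha_1\sin\omega t-k_2\alpha_2\sinh\kappa t,
\]
where $k_1=2\omega/(\omega^2+1-c)$ and $k_2=2\kappa/(\kappa^2+c-1)$ are positive. Since $k_1\omega>2>k_2\kappa$, the pair $(\alpha_1,\alpha_2)$ is determined by $(x(0),\dot y(0))$.

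Write $\alpha=(\xi-L_1,v)$, and let $F=(y(\tau),\dot x(\tau))$ be the shooting map on $\cX$. It vanishes on the line $\alpha=0$, where
\[
F=M(\tau)\alpha+O(|\alpha|^2),\qquad \det M(\tau)=\mathrm{const}\cdot\sin\omega\tau\,\sinh\kappa\tau,\quad\mathrm{const}\ne0 .
\]
So $\cS$ can meet this line only at the points $P_j=(L_1,0,j\pi/\omega)$, $j\ge1$. On the line $\lambda=\pi^2/\tau^2-c$. By \eqref{eq:freq}, $\lambda(P_1)>0$ and $\lambda(P_j)<0$ for $j\ge2$.

The zero $\tau_1=\pi/\omega$ of $\det M$ is simple. So $\ker M(\tau_1)$ is spanned by a unit vector $\alpha_0$, and $M'(\tau_1)\alpha_0$ is not in the range of $M(\tau_1)$. By the theorem of Crandall and Rabinowitz \cite{CR}, the set $\cS$ near $P_1$ is an analytic curve
\begin{equation}\label{eq:local}
\alpha=\epsilon\alpha_0+O(\epsilon^2),\qquad\tau=\tau_1+O(\epsilon).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:bif}]
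The eigenvalue $\lambda$ is simple, so it depends analytically on the initial values and on $\tau$. Hence $\cS\cap\{\lambda\ge0\}$ is a closed semianalytic subset of $\cX$, and in particular it is locally path connected \cite{Lo}. So $\cK$ is path connected, and it has an open neighborhood $U$, with compact closure in $\cX$, such that
\[
\overline U\cap\cS\cap\{\lambda\ge0\}=\cK,\qquad P_j\notin\overline U\ \text{ for }j\ge2 .
\]
Choose $\delta>0$ so small that all points of $\cS\cap\overline U$ with $|\alpha|\le\delta$ lie on the curve \eqref{eq:local}, belong to $U$, and have $\lambda>0$. On $U'=U\cap\{|\alpha|>\delta/2\}$ consider the maps
\[
\Phi_\vartheta=\big(F,\ (1-\vartheta)(\delta^2-|\alpha|^2)+\vartheta\lambda\big):\overline{U'}\to\R^3,\qquad0\le\vartheta\le1 .
\]
Every zero lies in $\cS$. There is none with $|\alpha|<\delta$, since there the last component is positive. A zero with $|\alpha|=\delta$ lies in $U'$. A zero with $|\alpha|>\delta$ has $\lambda>0$ or $\lambda=0$, so it lies in $\cK\cap U'$. Thus no $\Phi_\vartheta$ vanishes on $\partial U'$.

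The zeros of $\Phi_0$ are the two points of \eqref{eq:local} with $|\alpha|=\delta$. At such a point the Jacobian determinant with respect to $(\alpha,\tau)$ is
\[
\epsilon^2\det\begin{pmatrix}M(\tau_1)&M'(\tau_1)\alpha_0\\-2\alpha_0^T&0\end{pmatrix}+O(\epsilon^3).
\]
The matrix is invertible, so for small $\delta$ both points count with the same sign. Therefore
\[
\deg\big((F,\lambda),U',0\big)=\pm2 .
\]

Now consider the spatial solution with the same initial values in the plane and with $z(0)=h$, $\dot z(0)=0$. Define $F$ and $\lambda$ along this solution. For small $h$ the degree is unchanged, so the equations $F=0$, $\lambda=0$ have a solution in $U'$.

If $h\ne0$, then $z$ is a non-zero solution of $\ddot z+\rho z=0$ with $\dot z(0)=0$. The equation $\lambda=0$ says that it is the second Neumann eigenfunction. Hence $\dot z(\tau)=0$, and $z$ has exactly one zero in $[0,\tau]$. So the solution has halo type.

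As $h\downarrow0$ these solutions accumulate at a point $P_*\in\cK$ with $\lambda=0$ and $\alpha\neq0$. The curve selection lemma \cite{Lo}, applied to the semianalytic set $\{F=0,\ \lambda=0,\ h>0\}$, gives the family $\gamma_\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:compact}, the set $\cK$ is compact and its non-constant orbits have minimal period $2\tau$. Now apply Proposition \ref{prop:bif}.
\end{proof}

\appendix

\section{Hill's problem and the second Lagrange point}

Translate the moon to the origin and rescale lengths by $\varepsilon=\mu^{1/3}$. The equations then depend analytically on $\varepsilon$. At $\varepsilon=0$ they become Hill's lunar problem, which is \eqref{eq:motion} with
\[
\rho=1+\frac1{r^3},\qquad g=3x,\qquad \Omega=\frac32x^2+\frac1r\,.
\]
Here $r$ is the distance to the moon. The point $L_2$ converges to the equilibrium $x=3^{-1/3}$, where $c=4$. The other equilibrium is its image under $q\mapsto-q$. Half-orbits are now defined by requiring that $\xi>0$ and that the argument of $q$ returns to $0$. Section \ref{sec:bif} used only that the equilibrium is collinear with $c>1$, so it applies for all small $\varepsilon\ge0$.

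\begin{proposition}\label{prop:hill}
The conclusions of Proposition \ref{prop:compact} hold for Hill's problem.
\end{proposition}

\begin{proof}
In \eqref{eq:radial} we now have $S=r(1+\dot\theta)^2+3r\cos^2\theta\ge0$, and $S>0$ at $t=0$. So $D=\varphi u$ is positive and non-decreasing for $t>0$ while $\varphi>0$. Proposition \ref{prop:collision} follows as before.

In the proof of Proposition \ref{prop:zero}, Step 1 gives $v\ge-\xi$. Step 2 shows that $Q$ stays in the closed first quadrant, with $\operatorname{Re}Q>0$ and $t<\frac\pi2$, as long as $x\ge0$. Hence $x>0$ throughout. Step 3 is unchanged, except that the lower bound for the action gains the non-negative term $\frac32\int(\operatorname{Re}\eta)^2$.

In Step 4 we have $\cH(\dot q)=-3\int(\dot x^2+\dot r^2/r^3)<0$. If $\dot y(\tau)\ge0$ we argue as before, using $\partial_xg=3$. If $\nu:=\dot y(\tau)<0$ we take $\eta=\dot q-\nu i$ instead, and obtain
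\[
0\le\cH(\dot q)+2\nu\int r^{-3}\dot y\,dt-\nu^2\int r^{-3}dt .
\]
This is again false, since $\int r^{-3}\dot y\,dt=-3\iint w\,x\,r^{-5}\ge0$. So the periods are minimal.

For compactness, note that $\lambda\ge0$ and $\rho>1$ force $\tau<\pi$. Suppose first that $\xi(\xi^2+v^2)\to\infty$ at one end. Then $M=\xi+|v|$ satisfies $M\to\infty$ and $\xi M^2\to\infty$. The solution of the linear equation $\ddot q+2i\dot q=3x$ with the same initial values has the form
\begin{equation}\label{eq:linear}
q^0(t)=(a_0+a_1\cos t)-i\big(\tfrac32a_0t+2a_1\sin t\big).
\end{equation}
It has no zero in $(0,\pi]$, because $3t\cos t<4\sin t$ there. Together with its Taylor expansion at $t=0$, this gives $|q^0(t)|\ge c_0(\xi+Mt)$ on $[0,\pi]$ with a universal constant $c_0>0$.

As long as $|q|\ge\frac12c_0(\xi+Mt)$ we have $\int|q|^{-2}dt=O(1/(\xi M))=o(M)$. Hence $|\dot q-\dot q^0|=o(M)$ and $|q-q^0|=o(M)\,t$, and the lower bound persists. So $q/M$ converges in $C^1[0,\pi]$ to a non-zero solution of the form \eqref{eq:linear}. Let $\tau$ be the limit of the half-periods.
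\begin{itemize}
\item If $0<\tau<\pi$, the conditions $y(\tau)=\dot x(\tau)=0$ give $a_0=a_1=0$.
\item If $\tau=\pi$, they give $a_0=0$. Then $x(0)=-x(\pi)$, and both numbers are $\ge0$, so $a_1=0$.
\item If $\tau=0$, the limit has $\dot y(0)=0$ and thus $x(0)=1$. The convergence is then in $C^2$ near $t=0$, so $\ddot x(0)=0$. But the equation gives $\ddot x(0)=3$.
\end{itemize}
All three cases are impossible.

Therefore $\xi$ and $C\xi=3\xi^3+2-\xi v^2$ are bounded at both ends. If $C_n\to-\infty$, both ends are close passages, contradicting Lemma \ref{lem:passage}. If $C_n\to+\infty$, the orbits shrink to the origin, and Step 2 of Section \ref{sec:compact} applies. So $C_n$ is bounded. The orbits are then bounded by Gronwall's inequality, and Step 4 of Section \ref{sec:compact} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hill}]
For Hill's problem combine Propositions \ref{prop:hill} and \ref{prop:bif}. Let $U$ be the neighborhood of $\cK$ chosen in Section \ref{sec:bif} for $\varepsilon=0$. Measure $\xi$ from the equilibrium, and denote the sets belonging to the parameter $\varepsilon$ by $\cS_\varepsilon$ and $\cK_\varepsilon$.

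A limit in $\cX$ of points of $\cS_\varepsilon$, as $\varepsilon\to0$, lies in $\cS_0$. Indeed it is either a non-constant half-orbit or, by the implicit function theorem, a constant one with $\det M(\tau)=0$. Hence for small $\varepsilon$ the set $\cS_\varepsilon\cap\{\lambda\ge0\}$ misses $\partial U$. So $\cK_\varepsilon\subset U$ is compact, and Proposition \ref{prop:bif} applies.

Finally suppose that, along a sequence $\varepsilon\to0$, some non-constant orbit in $\cK_\varepsilon$ has minimal period $2\tau/j$ with $j\ge2$. By \cite{Y} we may take $j$ fixed. In the limit we obtain $(\xi,v,\tau)\in\cK_0$ with $(\xi,v,\tau/j)\in\cS_0$. For a non-constant limit this contradicts Proposition \ref{prop:hill}. For the limit $P_1$ it contradicts $\det M(\tau_1/j)\ne0$.
\end{proof}

\end{document}
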